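# One inequality for both exponents of sequential outlier testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diao and Zhou determined the optimal exponents for sequentially identifying outliers when the nominal and anomalous distributions are both unknown. The exponent is a generalized Jensen–Shannon divergence under a universal constraint on the error probability, and a Rényi divergence under a universal constraint on the expected stopping time. We give one short, self-contained proof of both results, for their tests with their thresholds, and for any known number of outliers. It rests on an elementary bound on the Laplace transform of the test statistic by Gallager's function. The two exponents are the slope of that function at zero and its limit at infinity.

## 1. Previous results and what is new

### Previous results

Li, Nitinawarat and Veeravalli [2] proved achievability for sequential outlier testing under the error probability constraint. Hsu, Li and Wang [3] solved the analogous binary classification problem under both constraints. Adapting their method, Diao and Zhou [1] obtained the exact exponents for one outlier under both constraints (Theorems 2 and 3), and for exactly $T$ outliers under the stopping time constraint (Theorem 5). These three tight results are the main theorem reproved here.

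The achievability proofs in [1] use a different argument for each constraint.

- For the first, the stopping time is analysed in four lemmas: convergence in probability, a tail estimate by the method of types, uniform integrability, and convergence in mean.
- For the second, the error is bounded by a constrained minimization over types. One passes to the limit in that minimization and evaluates the limit with a variational formula for Rényi divergence.

The first argument can be shortened by summing tail probabilities directly, as in Garivier and Kaufmann [5]. This gives the shortest earlier route I know. It still needs continuity and a large-deviation estimate for one exponent, and a separate compactness argument and variational formula for the other.

More general treatments exist. Li and Wang [4] handle binary composite testing under the stopping time constraint, using types and a two-phase test. The first exponent is an instance of the minimal relative entropy studied in [5, 6], which Degenne and Serré [7] show is attainable in general identification problems on finite alphabets. These works analyse other procedures and need more machinery. A streamlined proof for the related fixed-length two-sample problem is in [8].

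### What is new

The contribution is the achievability proof. One inequality (Lemma 1) gives one estimate, (4) below, and the two exponents follow from two choices of its parameters.

This replaces both arguments above. The proof uses no convergence of stopping times, uniform integrability, continuity of the score, compactness, optimization over types, or variational formula for Rényi divergence. It also removes the full-support assumption of [1] and covers $T>1$ under both constraints.

The ingredients are classical. The function in Lemma 1 and its slope at zero are Gallager's [9]. Its limit at infinity is the zero-rate sphere-packing quantity studied in [10]. Its link with empirical mutual information is familiar in channel coding [11], and the first step of the lemma is the inequality behind the Blahut–Arimoto algorithm [12]. Lemma 2 is the usual bound on Shtarkov's sum [13]. The converses use Wald's change of measure [14], as in [1, 3]. All three lemmas are proved below.

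## 2. The theorem

Let $\mathcal X$ be an alphabet of finite size $d\ge2$, and let $1\le T<M/2$. Logarithms are natural, and $D$ is relative entropy.

We observe $M$ independent i.i.d. streams $(X_{l,t})_{t\ge1}$, one symbol from each per time step. An *instance* is a triple $(B,P_N,P_A)$ with $B\subset\{1,\dots,M\}$ and $|B|=T$. Stream $l$ has law $P_l=P_A$ if $l\in B$, and $P_l=P_N$ otherwise. The instance is *proper* if $P_N\ne P_A$.

A test is a stopping time $\tau$ with an output $\phi$ determined by the data up to $\tau$. Its error probability is $\psi=\mathbb P(\tau<\infty,\ \phi\ne B)$. Until Section 7, $C$ denotes a set of $T$ streams and $C^c$ its complement.

### The tests of Diao and Zhou

At time $k\ge1$, let $\hat P_l$ be the empirical distribution of stream $l$. For a nonempty group $G$ of streams, let $\hat P_G$ be the average of $\hat P_l$ over $l\in G$. Put

$$J_G(k)=\sum_{l\in G}D(\hat P_l\|\hat P_G),\qquad S_C(k)=J_C(k)+J_{C^c}(k).$$

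We call $S_C$ the *score* of $C$. Given a number $b$, call $C$ *plausible* at time $k$ if

$$kS_C(k)\le b+h_k,\qquad h_k=(M+1)d\log(k+1).$$

- The test $\Phi^{\rm EP}_\beta$, for $0<\beta<1$, takes $b=-\log(\beta(d-1))$. It stops at the first $k\ge1$ at which **at most one** set is plausible.
- The test $\Phi^{\rm EST}_n$, for $n\ge2$, takes $b=0$. It stops at the first $k\ge n-1$ at which **at least one** set is plausible.

Both output a set of smallest score, with ties broken arbitrarily. This agrees with the output in [1] wherever that is specified.

### The exponents

For a group $G$ of size $m$, take the arithmetic and geometric means

$$a_G(x)=\frac1m\sum_{l\in G}P_l(x),\qquad g_G(x)=\prod_{l\in G}P_l(x)^{1/m}.$$

Define

$$I_G=\sum_{l\in G}D(P_l\|a_G),\qquad U_G=-m\log\sum_x g_G(x),$$

$$I=\min_{C\ne B}\,(I_C+I_{C^c}),\qquad U=\min_{C\ne B}\,(U_C+U_{C^c}).$$

These are the exponents of [1], directly from the definitions. Write $D_\alpha(P\|Q)=\frac1{\alpha-1}\log\sum_xP(x)^\alpha Q(x)^{1-\alpha}$, with $0^0=1$. If $T=1$, the singleton $C$ contributes zero, and $C^c$ contains one outlier and $M-2$ nominal streams. Hence

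$$I=\mathrm{GJS}(P_N,P_A,M-2),\qquad U=D_{\frac{M-2}{M-1}}(P_N\|P_A).$$

In general, if $C$ contains $j$ outliers then $C^c$ contains $T-j$. Hence

$$U=\min_{0\le j<T}(T-j)\Big(D_{\frac jT}(P_A\|P_N)+D_{\frac{M-2T+j}{M-T}}(P_N\|P_A)\Big),$$

which is the exponent $\mathrm{LD}_{\mathcal B}$ of [1, Theorem 5].

**Theorem.**

**(a)** On every instance, $\Phi^{\rm EP}_\beta$ satisfies
$$\psi\le\beta\qquad\text{and}\qquad\liminf_{\beta\to0}\frac{\log(1/\beta)}{\mathbb E\tau}\ge I.$$

**(b)** On every instance, $\Phi^{\rm EST}_n$ satisfies
$$\mathbb E\tau\le n\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{\log(1/\psi)}{n}\ge U.$$

**(c)** Suppose a family of tests indexed by $\beta$ has $\psi\le\beta$ on every instance. Then $\limsup_{\beta\to0}\log(1/\beta)/\mathbb E\tau\le I$ on every instance.

**(d)** Suppose a sequence of tests indexed by $n$ has $\mathbb E\tau\le n$ and $\psi\to0$ on every proper instance. Then $\limsup_{n\to\infty}n^{-1}\log(1/\psi)\le U$ on every instance in which $P_N$ is not a point mass.

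The conditions in (d) that $\psi\to0$ and that $P_N$ is not a point mass are absent from the printed statements in [1]. Section 6 shows that the claim is false without either one.

## 3. Two moment bounds

Fix an instance. For a group $G$ of size $m$ and $\rho\ge0$, define

$$R_\rho(x)=\Big(\frac1m\sum_{l\in G}P_l(x)^{1/(1+\rho)}\Big)^{1+\rho},\qquad \Gamma_G(\rho)=-m\log\sum_xR_\rho(x).$$

Thus $\Gamma_G/m$ is Gallager's function for the channel $l\mapsto P_l$ with uniform input on $G$.

**Lemma 1.** For all $k\ge1$ and $\rho>0$,

$$\mathbb E\,e^{-\rho kJ_G(k)}\le e^{-k\Gamma_G(\rho)}.\tag{1}$$

Moreover, $\Gamma_G(\rho)/\rho\to I_G$ as $\rho\to0$, and $\Gamma_G(\rho)\to U_G$ as $\rho\to\infty$.

*Proof.* Discard the letters that no stream in $G$ can emit, so that $R_\rho>0$. Define $w_l\ge0$ by $P_l=R_\rho\,w_l^{1+\rho}$. Then $\sum_{l\in G}w_l(x)=m$ for every $x$, and $w_l(X_{l,t})>0$ almost surely.

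Using $\log y\le y-1$ and summing over the pairs with $l\in G$ and $\hat P_l(x)>0$,

$$\begin{aligned}
\frac1k\sum_{l\in G}\sum_{t\le k}\log w_l(X_{l,t})-J_G(k)
&=\sum_{l,x}\hat P_l(x)\log\frac{w_l(x)\hat P_G(x)}{\hat P_l(x)}\\
&\le\sum_{l,x}w_l(x)\hat P_G(x)-m\ \le\ 0.
\end{aligned}$$

Therefore $e^{-\rho kJ_G(k)}\le\prod_{l,t}w_l(X_{l,t})^{-\rho}$. The factors are independent, and the factor $(l,t)$ has mean $\sum_xR_\rho(x)w_l(x)$. By the AM–GM inequality over $l$,

$$\mathbb E\,e^{-\rho kJ_G(k)}\le\prod_{l\in G}\Big(\sum_xR_\rho(x)w_l(x)\Big)^k\le\Big(\sum_xR_\rho(x)\Big)^{mk}.$$

This is (1).

At $\rho=0$ we have $R_0=a_G$ and $\partial_\rho R_\rho=\frac1m\sum_{l\in G}P_l\log(a_G/P_l)$, where terms with $P_l(x)=0$ vanish. So $\Gamma_G(0)=0$ and $\Gamma_G'(0)=I_G$. As $\rho\to\infty$, the power mean $R_\rho$ tends to the geometric mean $g_G$, so $\Gamma_G(\rho)\to U_G$. ∎

**Lemma 2.** Let $\Delta(k)=\sum_{l=1}^MD(\hat P_l\|P_l)$. Then $S_B(k)\le\Delta(k)$, and for every real $y$,

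$$\mathbb P\big(k\Delta(k)\ge y\big)\le(k+1)^{Md}e^{-y}.\tag{2}$$

*Proof.* If all streams in $G$ have law $P$, then
$$\sum_{l\in G}D(\hat P_l\|P)=J_G(k)+|G|\,D(\hat P_G\|P)\ge J_G(k).$$
Taking $G=B$ and $G=B^c$ gives $S_B\le\Delta$.

If stream $l$ shows a word $v\in\mathcal X^k$ with empirical distribution $Q$, then $e^{kD(Q\|P_l)}=Q^{\otimes k}(v)/P_l^{\otimes k}(v)$. There are at most $(k+1)^d$ possible $Q$, so

$$\mathbb E\,e^{kD(\hat P_l\|P_l)}\le\sum_Q\sum_{v\in\mathcal X^k}Q^{\otimes k}(v)\le(k+1)^d.$$

Multiply over the $M$ independent streams and apply Markov's inequality. ∎

## 4. Achievability

Let $F_k$ be the event that the true set $B$ is not plausible at time $k$. Let $W_k$ be the event that some wrong set is plausible at time $k$. The two tests use these events in opposite roles.

| Test | A wrong output at time $k$ implies | $\tau>k$ implies |
|---|---|---|
| $\Phi^{\rm EP}_\beta$, for $k\ge1$ | $F_k$ | $W_k$ |
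| $\Phi^{\rm EST}_n$, for $k\ge n-1$ | $W_k$ | $F_k$ |

Indeed, if $B$ is plausible when the first test stops, it is the only plausible set and is output. That test continues only if at least two sets are plausible. The second test always outputs a plausible set, and continues only if there is none.

By Lemma 2 with $y=b+h_k$,

$$\sum_{k\ge1}\mathbb P(F_k)\le e^{-b}\sum_{k\ge1}(k+1)^{-d}\le e^{-b}\int_1^\infty s^{-d}\,\mathrm ds=\frac{e^{-b}}{d-1}.\tag{3}$$

Put $\Gamma=\min_{C\ne B}(\Gamma_C+\Gamma_{C^c})$. The minimum is over finitely many sets, so Lemma 1 gives $\Gamma(\rho)/\rho\to I$ as $\rho\to0$ and $\Gamma(\rho)\to U$ as $\rho\to\infty$. Since $J_C$ and $J_{C^c}$ are independent, (1), Markov's inequality and a union bound give

$$\mathbb P(W_k)\le\binom MT e^{\rho(b+h_k)-k\Gamma(\rho)}.$$

Hence, whenever $0<\gamma<\Gamma(\rho)$ and $u>0$,

$$\sum_{k\ge u}\mathbb P(W_k)\le K\,e^{\rho b-\gamma u},\qquad K=\binom MT\sum_{k\ge1}e^{\rho h_k-k(\Gamma(\rho)-\gamma)}.\tag{4}$$

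The constant $K$ is finite because $h_k=O(\log k)$. It depends on neither $b$ nor $u$.

**Proof of (a).** The table and (3) give $\psi\le\beta$. If $I=0$ there is nothing more to prove. Otherwise let $0<r<I$, and choose $\rho$ **small** enough that $\Gamma(\rho)>\rho r$. For small $\beta$ we have $b>0$. Then (4) with $\gamma=\rho r$ and $u=b/r$ gives

$$\mathbb E\tau=\sum_{k\ge0}\mathbb P(\tau>k)\le u+1+\sum_{k\ge u}\mathbb P(W_k)\le\frac br+1+K.$$

Since $b\le\log(1/\beta)$, the lower limit in (a) is at least $r$. Let $r\uparrow I$. ∎

**Proof of (b).** The table and (3), with $b=0$, give

$$\mathbb E\tau\le n-1+\sum_{k\ge n-1}\mathbb P(F_k)\le n.$$

If $U=0$ there is nothing more to prove. Otherwise let $0<r<U$, and choose $\rho$ **large** enough that $\Gamma(\rho)>r$. Then (4) with $\gamma=r$ and $u=n-1$ gives

$$\psi\le\sum_{k\ge n-1}\mathbb P(W_k)\le Ke^{-r(n-1)}.$$

So the lower limit in (b) is at least $r$. Let $r\uparrow U$. ∎

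## 5. The converses

Write $Z_t=(X_{1,t},\dots,X_{M,t})$. Let $\mathbb P_p$ be the law under which the $Z_t$ are i.i.d. with distribution $p$.

**Lemma 3 (Wald).** Suppose $D(p\|q)<\infty$ and $\mathbb E_p\tau<\infty$. Let $V\subseteq\{\tau<\infty\}$ be determined by the data up to $\tau$, and suppose $\mathbb P_q(V)\le\delta$ with $\delta>0$. Then

$$\mathbb P_p(V)\log(1/\delta)\le D(p\|q)\,\mathbb E_p\tau+\log2.$$

*Proof.* Let $\Lambda=\sum_{t\le\tau}\log\big(p(Z_t)/q(Z_t)\big)$. Under $\mathbb P_p$ the summands are bounded and $\{\tau\ge t\}$ is independent of $Z_t$. So $\mathbb E_p\Lambda=D(p\|q)\,\mathbb E_p\tau$.

Summing over the finite sequences on which the test stops gives $\mathbb E_pe^{-\Lambda}\le1$ and $\mathbb E_p[\mathbf 1_Ve^{-\Lambda}]\le\mathbb P_q(V)\le\delta$. By Jensen's inequality,

$$\mathbb E_p\big[\mathbf 1_V\log(1/\delta)-\Lambda\big]\le\log\mathbb E_p\big[(1+\mathbf 1_V/\delta)\,e^{-\Lambda}\big]\le\log2.\qquad∎$$

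Now let $p=P_1\otimes\dots\otimes P_M$ be the law of the given instance.

**Proof of (c).** Take $C$ attaining $I$. Give the streams in $C$ the law $a_C$ and the others the law $a_{C^c}$. This is an instance $q$ with outlier set $C\ne B$, and $D(p\|q)=I$.

If $\mathbb E_p\tau=\infty$, the ratio in (c) is zero. Otherwise $V=\{\tau<\infty,\ \phi=B\}$ has $\mathbb P_p(V)\ge1-\beta$ and $\mathbb P_q(V)\le\beta$. Lemma 3 gives

$$I\,\mathbb E_p\tau\ge(1-\beta)\log(1/\beta)-\log2=(1-o(1))\log(1/\beta).\qquad∎$$

**Proof of (d).** We may assume $U<\infty$. Fix $\varepsilon>0$ and take $C$ attaining $U$. For $G\in\{C,C^c\}$, give the streams in $G$ the law $Q_G=g_G/\sum_xg_G(x)$. Since

$$\sum_{l\in G}D(Q_G\|P_l)=|G|\sum_xQ_G(x)\log\frac{Q_G(x)}{g_G(x)}=U_G,$$

this is an instance $q$ with outlier set $C\ne B$ and $D(q\|p)=U$.

If $q$ is not proper, all its streams have one law $Q$. In that case replace $C$ by a set disjoint from $B$, and give its streams a law $Q'\ne Q$ with $D(Q'\|P_N)\le\varepsilon/T$. Such a law exists because $P_N$ is not a point mass. In either case we have a proper instance $q$ with outlier set $C\ne B$ and $D(q\|p)\le U+\varepsilon$.

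By hypothesis $\mathbb E_q\tau\le n$, and $V=\{\tau<\infty,\ \phi=C\}$ has $\mathbb P_q(V)\to1$. Also $\mathbb P_p(V)\le\psi$, where $\psi$ is the error probability under $p$. Apply Lemma 3 with $p$ and $q$ exchanged, and let $\delta\downarrow\psi$:

$$(1-o(1))\log(1/\psi)\le n(U+\varepsilon)+\log2.$$

Divide by $n$, let $n\to\infty$, and then let $\varepsilon\to0$. ∎

This completes the proof of the theorem.

## 6. Comparison with the printed statements

**Equal distributions.** When $P_N=P_A$, all hypotheses give the same law, so no test that stops almost surely has $\psi<1/2$ under all of them. The error constraint of [1] must therefore either count only wrong outputs, as here, or apply only to proper instances.

Theorem 2 of [1] follows under the second reading too. For $T=1$ and a proper instance we have $I>0$, so $\Phi^{\rm EP}_\beta$ stops almost surely by (4). The instance $q$ used in (c) is then proper as well.

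**Vanishing error is needed in (d).** The test that immediately outputs a fixed set $B$ never errs under $B$, so its exponent there is infinite. The converse proofs in [1] exclude such tests by assuming positive error exponents. Our assumption $\psi\to0$ is weaker.

**Point masses must be excluded in (d).** Let $P_N$ be the point mass at $x$, and let $0<P_A(x)<1$. Then $U=-T\log P_A(x)$ is finite. Take $T=1$ and the test $\Phi^{\rm EST}_n$, with ties broken in favour of stream 1. It satisfies the hypotheses on tests in (d), by (b) and because $U>0$ on proper instances. Under $B=\{1\}$, however, $S_B$ is identically zero, so the test never errs.

For a point mass $P_N$, the printed converse can fail for at most one $B$. A test with $\mathbb E\tau\le n$ on all instances stops by time $n$ on the all-$x$ input, with some output $B_n$. Whenever $B\ne B_n$,
$$\psi\ge P_A(x)^{Tn}=e^{-nU}.$$
So $\liminf_n n^{-1}\log(1/\psi)\le U$ unless $B_n=B$ for all large $n$.

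## 7. An unknown number of outliers

The remaining sequential results of [1], Theorems 7 and 10, are achievability bounds. They also follow from Lemmas 1 and 2.

Now $B$ and $C$ range over sets of size $1,\dots,T$. There is also a null hypothesis, under which every stream has law $P_N$. Fix $0<\lambda_2<\lambda_1$. The test of [1] stops at the first $k\ge n-1$ at which one of the following holds.

- Some $C$ has $S_C\le\lambda_2$ and all other scores exceed $\lambda_1$. The output is $C$.
- All scores are at most $\lambda_2$. The output is "none".

Let $\Omega_B(\lambda)$ be the infimum of $\sum_lD(Q_l\|P_l)$ over tuples $(Q_l)$ for which some $C\ne B$ has score at most $\lambda$, with $Q_l$ in place of $\hat P_l$. The *exponent* of a sequence of probabilities $\pi_n$ is $\liminf_n n^{-1}\log(1/\pi_n)$.

**Proposition.** Fix $P_N$ and $P_A$.

1. Under $B$ and under the null, the probability of outputting a wrong set has exponent at least $\lambda_1$.
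2. Under $B$, the probability of outputting "none" has exponent at least $\Omega_B(\lambda_2)$.
3. Under the null, $\mathbb E\tau\le n$ for all large $n$. The same holds under $B$ if $\lambda_1<\min_{C\ne B}(I_C+I_{C^c})$.

*Proof.* The proof of Lemma 2 gives (2) under every hypothesis. It also gives $S_B\le\Delta$ under $B$, and $S_C\le\Delta$ for every $C$ under the null. By (2), for each $\lambda>0$,

$$\sum_{k\ge n-1}\mathbb P(\Delta(k)\ge\lambda)\le e^{-n\lambda+o(n)}.$$

Outputting a wrong set at time $k$ forces $\Delta(k)>\lambda_1$. Under $B$, outputting "none" forces $\Delta(k)\ge\Omega_B(\lambda_2)$, by the definition of $\Omega_B$. This proves 1 and 2.

For $k\ge n-1$, the event $\tau>k$ forces $\Delta(k)>\lambda_2$ under the null. Under $B$, it forces either $\Delta(k)>\lambda_2$ or $S_C(k)\le\lambda_1$ for some $C\ne B$. By (1),

$$\mathbb P\big(S_C(k)\le\lambda_1\big)\le e^{-k(\Gamma_C(\rho)+\Gamma_{C^c}(\rho)-\rho\lambda_1)}.$$

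The rate is positive for small $\rho$, since $\lambda_1<I_C+I_{C^c}$. Summing over $k\ge n-1$ gives $\mathbb E\tau=n-1+o(1)$ in both cases. ∎
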